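# Survival of the parabolic Anderson model beyond the collision local time threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parabolic Anderson model with Brownian noise of strength $b$, built on a symmetric transient random walk, survives for $b<b_*$ and dies out locally for $b>b_*$. Birkner's criterion guarantees survival when the collision local time of two walks has a finite exponential moment of order $b$, conditionally on one of them. This gives a lower bound $b_{**}\le b_*$, and Greven and den Hollander asked whether it is an equality.

We show that $b_{**}<b_*$ whenever $b_*$ is finite and exceeds the second moment threshold, in particular for simple random walk in every dimension $d\ge3$. The criterion still fails to be sharp if one also conditions on the noise within any bounded distance of the walk. We prove as well that it is not sharp for the discrete-time directed polymer in $d\ge3$, for any environment with finite exponential moments. The proofs treat the conditioned walk as a moving catalyst, as in the model studied by Castell, Gün and Maillard.

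## 1 Introduction

### 1.1 Model

Let $q$ be a symmetric, irreducible probability distribution on $\mathbb Z^d$ with $q(0)=0$, and set
$$Af(x)=\sum_e q(e)\,[f(x+e)-f(x)].$$
We write $P_t$ for the transition kernel of the walk generated by $A$, and assume transience: $G=\int_0^\infty P_t(0)\,dt<\infty$.

The parabolic Anderson model (PAM) with Brownian noise is the system of Itô equations
$$du(x,t)=Au(x,t)\,dt+\sqrt b\,u(x,t)\,dB_x(t),\qquad u(x,0)=1,\tag{1}$$
where $b>0$ and the $B_x$, $x\in\mathbb Z^d$, are independent Brownian motions. One can think of $u$ as a population that migrates according to $q$ and has a fluctuating growth rate. Its mean stays equal to $1$. For large $b$, however, this mean is carried by rare peaks and the population dies out locally.

Section 1.2 defines the critical values of $b$, and Section 1.3 recalls what is known about them. The results are stated in Section 1.4 and discussed in Section 1.5.

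### 1.2 Survival and critical values

Let $X$ and $Y$ be independent walks with generator $A$, started at $0$. We write $\mathrm E$ for expectation over $X$, and $\mathbb E$ for expectation over everything else. By the Feynman–Kac formula, $u(0,T)$ has the same law as the value at time $T$ of the martingale
$$W_T=\mathrm E\exp\Big[\sqrt b\int_0^T dB_{X_s}(s)-\frac{bT}2\Big].$$
The survival threshold is
$$b_*=\sup\{b:\ \mathbb P(W_\infty>0)>0\}.$$
The collision local time $L_T=\int_0^T\delta_0(X_s-Y_s)\,ds$ gives two further thresholds:
$$b_2=\sup\{b:\ \mathbb E\,\mathrm E\,e^{bL_\infty}<\infty\}=\frac2G,\qquad b_{**}=\sup\{b:\ \mathrm E\,e^{bL_\infty}<\infty\ \text{a.s.}\}.$$

To interpolate between $b_{**}$ and $b_*$, we regard $Y$ as a catalyst of strength $h\ge0$ that carries noise around with it. For finitely supported $v:\mathbb Z^d\to[0,\infty)$, and with $B$ independent of $Y$, put
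$$H_T=hL_T+\sum_y\int_0^T\delta_y(X_s-Y_s)\Big[\sqrt{v(y)}\,dB_y(s)-\frac{v(y)}2\,ds\Big],\qquad Z_T(v,h)=\mathrm E\,e^{H_T}.\tag{2}$$
We call $(v,h)$ *delocalized* if $Z_T(v,h)$ does not tend to infinity in probability. For finite $\Lambda\subset\mathbb Z^d$, define
$$b_\Lambda=\sup\{b:\ (b1_\Lambda,b)\text{ is delocalized}\}.$$
As shown in Section 2, $Z_T(b1_\Lambda,b)$ is the conditional mean of the size-biased version of $W_T$, given the tagged path $Y$ and the noise on $Y+\Lambda$.

### 1.3 Literature

For simple random walk, (1) was studied by Shiga [20] and by Carmona and Molchanov [9]. In $d\ge3$ one has $b_2\le b_*<\infty$. Birkner [3] introduced the size-biasing criterion for directed polymers, and Greven and den Hollander [12] proved its analogue $b_{**}\le b_*$ for (1).

In open problem (D) of [12, Section 1.2], they ask whether $b_*=b_{**}$ or $b_*>b_{**}$. In [12, Section 1.6.4] they suggest conditioning also on the noise along the tagged path, which corresponds to $\Lambda=\{0\}$, but do not pursue this.

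Later work concerned the other inequality, $b_2\le b_{**}$. For simple random walk, Birkner and Sun [5, 6] proved that it is strict in all dimensions $d\ge3$. See Birkner, Greven and den Hollander [4] for strongly transient walks, and Berger and Toninelli [2] for discrete time in $d=3$. Hong, Xiong and Xu [13] recently used a comparison with a disordered pinning model in continuous space. Fractional moments give other sufficient conditions for survival, which improve on the second moment for certain laws and dimensions [7].

For the discrete-time polymer, Junk and Lacoin [14, 16] showed that the martingale decays exponentially as soon as the critical point is passed. They also found heavy-tailed walks for which the critical point equals the second moment threshold [15]. To our knowledge, problem (D) has remained open.

For $v=0$, (2) is the PAM with one moving catalyst. Its annealed behavior was analyzed by Gärtner and Heydenreich [11] and, for several catalysts, by Castell, Gün and Maillard [10]. Neither paper considers quenched critical points or the survival of (1).

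### 1.4 Main results

The first theorem collects elementary properties. It is proved in Section 2.

**Theorem 1 (First properties).**
*(i) The pair $(v,h)$ is delocalized if and only if $\inf_T\mathbb E[1/Z_T(v,h)]>0$. This property is preserved when $v$ increases or $h$ decreases.*

*(ii) For finite sets $\Lambda\subset\Lambda'$, one has $b_2\le b_{**}=b_\emptyset\le b_\Lambda\le b_{\Lambda'}\le b_*$.*

The second theorem says that, above the annealed threshold, extra noise at a single site compensates for a proportional increase of $h$. It is proved in Section 3.

**Theorem 2 (Shift of the critical point).** *Let $\Lambda$ be finite, $z\in\mathbb Z^d$ and $b_2<h_0\le K<\infty$. There is $c>0$ with the following property. If $h\in[h_0,K]$, $0\le v\le K1_\Lambda$ and $(v,h)$ is delocalized, then $(v+a\delta_z,\,h+ca)$ is delocalized for every $a\in[0,1]$.*

This yields the answer to the question of Greven and den Hollander.

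**Theorem 3 (Critical values).**
*(i) If $b_2<b_\Lambda<\infty$, then $b_\Lambda<b_{\Lambda'}$ for every finite $\Lambda'\supsetneq\Lambda$.*

*(ii) If $b_2<b_*<\infty$, then $b_\Lambda<b_*$ for every finite $\Lambda$. In particular, a finite $b_*$ equals $b_{**}$ if and only if it equals $b_2$.*

**Corollary 1 (Simple random walk).** *For simple random walk in $d\ge3$ and finite sets $\emptyset\ne\Lambda_1\subsetneq\Lambda_2\subsetneq\cdots$,*
$$b_2<b_{**}<b_{\Lambda_1}<b_{\Lambda_2}<\cdots<b_*.$$

Our last result concerns Birkner's original setting. Let $X,Y$ be discrete-time simple random walks in $d\ge3$. Let $\omega(k,x)$ be i.i.d. and non-constant, with $\mathbb Ee^{\beta\omega}<\infty$ for all $\beta\in\mathbb R$. Put
$$\zeta=\frac{e^{\beta\omega}}{\mathbb Ee^{\beta\omega}},\qquad W_n=\mathrm E\prod_{k=1}^n\zeta(k,X_k),\qquad \beta_c=\sup\{\beta\ge0:\ \mathbb P(W_\infty>0)>0\}.$$
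The function $m(\beta)=\mathbb E\zeta^2$ is continuous and strictly increasing. With $L_\infty=\sum_{k\ge1}\delta_0(X_k-Y_k)$, let
$$m_2=\sup\{m:\ \mathbb E\,\mathrm E\,m^{L_\infty}<\infty\},\qquad m_{**}=\sup\{m:\ \mathrm E\,m^{L_\infty}<\infty\text{ a.s.}\}.$$
Birkner's criterion [3] gives $\beta_c\ge\beta_{**}:=\sup\{\beta\ge0: m(\beta)<m_{**}\}$.

**Theorem 4 (Directed polymers).** *If $\beta_{**}<\infty$, then $\beta_c>\beta_{**}$.*

### 1.5 Discussion

Castell, Gün and Maillard [10, Proposition 1] obtain a strict inequality between Lyapunov exponents from the top eigenfunction of the reactant–catalyst operator. Two copies of the reactant that share the catalysts produce an extra sum of squares, and this sum cannot vanish. They also exploit the symmetry between reactants and catalysts.

An eigenfunction and a sum of squares also appear in our quenched problem. Let $p_s(x)$ be the Gibbs probability that $X_s-Y_s=x$. Raising $h$ has an effect proportional to $\int p_s(0)\,ds$. Adding noise at $z$ has an opposite effect, proportional to the sum of squares $\int p_s(z)^2ds$.

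Positivity of the latter is not enough here, because contacts may become arbitrarily rare near the critical point. We need the two quantities to be comparable. For $h>b_2$ the annealed operator has an eigenfunction with positive eigenvalue, so small contact probabilities grow in mean when time is inserted into the environment. Only quadratic terms can stop this growth. The errors caused by jumps of the catalyst are controlled by the entropy of the reactant, since a jump of one acts like the opposite jump of the other.

Comparing derivatives in two parameters to obtain a strict inequality goes back to Aizenman and Grimmett [1]. The Gaussian interpolation is that of Kahane [17], used for pinning models by Toninelli [21]. Lyapunov functions for the overlap at the *endpoint* of a polymer appear in Carmona and Hu [8] and in [14]. We need the overlap in the bulk, which is the reason for the insertion and the entropy bound.

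We do not treat non-symmetric $q$, and we give no formula for $b_*$. We expect the following.

**Conjecture 1.** *For simple random walk in $d\ge3$, $b_\Lambda\uparrow b_*$ as $\Lambda\uparrow\mathbb Z^d$.*

## 2 Proof of Theorem 1

**Step 1: Forward and backward solutions.** For $0\le s\le T$, set
$$f_s(x)=\mathrm E\big[e^{H_s};\,X_s-Y_s=x\big],\qquad g_{s,T}(x)=\mathrm E\big[e^{H_T-H_s}\,\big|\,X_s-Y_s=x\big].$$
These two random functions are independent, and
$$Z_s=\sum_xf_s(x),\qquad Z_T=\langle f_s,g_{s,T}\rangle=g_{0,T}(0).$$
Let $\mu_T$ be the measure on paths $X$ with density $e^{H_T}/Z_T$. Then
$$p_s(x):=\mu_T(X_s-Y_s=x)=f_s(x)g_{s,T}(x)/Z_T.$$
By Jensen's inequality, $Z_s$ and $g_{s,T}(x)$ have all positive moments, locally uniformly in time and uniformly in $x$.

For negative moments, write $|v|=\sum_yv(y)$. We have $g_{0,T}(x)\ge\exp(\mathrm E_xH_T)$, where $X_0=x$. Symmetry of $q$ gives $P_s(y)\le P_s(0)$ for all $y$. Hence, given $Y$, the variable $\mathrm E_xH_T$ is Gaussian with mean at least $-|v|G/2$ and variance at most $|v|G$. Therefore
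$$\mathbb E\,g_{s,T}(x)^{-k}\le e^{k(k+1)|v|G/2},\qquad k>0.\tag{3}$$
Jensen's inequality for the weights $f_s(x)/Z_s$, together with independence, gives for every $e\in\mathbb Z^d$
$$\mathbb E\,\langle f_s,g_{s,T}(\cdot+e)\rangle^{-k}\le e^{k(k+1)|v|G/2}\;\mathbb EZ_s^{-k}.\tag{4}$$

**Step 2: Derivatives.** Let $J_y=\int_0^T\delta_y(X_s-Y_s)\,dB_y(s)$. Gaussian integration by parts, applied to $Z_T^{-2}e^{H_T}$ for fixed $X$ and $Y$, gives
$$\mathbb E\big[Z_T^{-1}\mu_T(J_y)\big]=\sqrt{v(y)}\;\mathbb E\Big[Z_T^{-1}\int_0^T\big(p_s(y)-2p_s(y)^2\big)ds\Big].\tag{5}$$
Differentiating in $h$ and in $\sqrt{v(z)}$, and using (5), we obtain
$$\frac{\partial\,\mathbb EZ_T^{-1}}{\partial h}=-\mathbb E\Big[Z_T^{-1}\int_0^Tp_s(0)\,ds\Big],\qquad \frac{\partial\,\mathbb EZ_T^{-1}}{\partial v(z)}=\mathbb E\Big[Z_T^{-1}\int_0^Tp_s(z)^2ds\Big].\tag{6}$$

**Step 3: Proof of (i).** By (3), $1/Z_T$ is bounded in $L^2$. Thus $Z_T\to\infty$ in probability if and only if $\mathbb EZ_T^{-1}\to0$. By (4), $\mathbb EZ_T^{-1}\le C\,\mathbb EZ_s^{-1}$ for $s\le T$, so this happens if and only if $\inf_T\mathbb EZ_T^{-1}=0$. The monotonicity follows from (6).

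**Step 4: Proof of (ii).** Clearly $b_2\le b_{**}$, and $b_\Lambda\le b_{\Lambda'}$ by (i). The event $\{\mathrm Ee^{bL_\infty}<\infty\}$ is invariant under finite permutations of the unit-time increments of the path $Y$. By the Hewitt–Savage law it has probability $0$ or $1$, so $b_\emptyset=b_{**}$.

By the Cameron–Martin formula,
$$\mathbb E\frac{W_T}{1+W_T}=\mathbb E\frac1{1+\widetilde W_T},\qquad \widetilde W_T=\mathrm E\exp\Big[\sqrt b\int_0^TdB_{X_s}(s)-\frac{bT}2+bL_T\Big].$$
The processes $\widetilde B_y(t)=\int_0^tdB_{Y_s+y}(s)$ are independent Brownian motions, independent of $Y$. The conditional mean of $\widetilde W_T$ given $Y$ and $(\widetilde B_y)_{y\in\Lambda}$ is $Z_T(b1_\Lambda,b)$, built from $\widetilde B$. Jensen's inequality therefore gives
$$\mathbb E\frac{W_T}{1+W_T}\ge\mathbb E\frac1{1+Z_T(b1_\Lambda,b)}.$$
If $(b1_\Lambda,b)$ is delocalized, the right-hand side does not tend to $0$, and so $\mathbb P(W_\infty>0)>0$. Hence $b_\Lambda\le b_*$. ∎

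## 3 Proof of Theorem 2

Throughout this section $h\in[h_0,K+1]$ and $0\le v\le(K+1)1_{\Lambda\cup\{z\}}$. Constants $C$ depend only on $q,\Lambda,z,h_0,K$, and constants $C_\varepsilon$ also on $\varepsilon$. The following lemma is proved in the appendix.

**Lemma 1.** *There are $\lambda>0$, a finite set $U\supset\Lambda\cup\{0,z\}$ and a function $\phi$, with $\phi\ge1$ on $U$ and $\phi=0$ off $U$, such that $2A\phi+h_0\delta_0\phi=\lambda\phi$ on $U$.*

Let $\tau$ be an independent exponential time of rate $\alpha\le\min(1,\lambda/2)$. For a function $F(f,g)$, define
$$\Phi=\mathbb EZ_\tau^{-1},\qquad \mathsf M(F)=\mathbb E\Big[Z_\tau^{-1}\int_0^\tau F(f_s,g_{s,\tau})\,ds\Big].$$
By (3), $\mathsf M(F)$ is finite for bounded $F$, and there is a constant $C_0$ with $\Phi\le C_0$ and $\mathbb EZ_\tau^{-2}\le C_0$. We use the following functions of $(f,g)$:
$$D=\langle f,g\rangle,\qquad p(x)=\frac{f(x)g(x)}D,\qquad r_e=\frac{\langle f,g(\cdot+e)\rangle}D,$$
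$$R=\sum_eq(e)(r_e-1)_+,\qquad I=\sum_eq(e)\,\ell(r_e),\qquad\text{where }\ell(r)=r\log r-r+1.$$

**Proposition 1.** *There is a constant $C_*\ge1$, independent of $\alpha$, such that*
$$\mathsf M(p(0))\le C_*\big[\mathsf M(p(z)^2)+\Phi\log(C_0/\Phi)\big].$$

### 3.1 Proof of Proposition 1

**Step 1: Entropy bound.** We claim that
$$\mathsf M(I)\le C\sum_{x\in U}\mathsf M(p(x))+\Phi\log(C_0/\Phi).\tag{7}$$
Fix $T$ and the environment $(Y,B)$. Let $\mathrm{Ent}=\mu_T(H_T)-\log Z_T$ be the entropy of $\mu_T$ relative to the law of $X$.

The jumps of $X$ form a Poisson process with intensity $q(e)\,ds$. Inserting a jump $e$ at time $s$ multiplies the partition function by $r_e(s)=r_e(f_s,g_{s,T})$. By the Mecke formula, the mean jump intensity under $\mu_T$ is therefore $q(e)r_e(s)\,ds$.

For a bounded function $\theta$, apply the entropy inequality to the sum of $\theta(s,\Delta X_s)$ over the jumps of $X$. This gives
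$$\int_0^T\sum_eq(e)\big[r_e(s)\theta(s,e)-e^{\theta(s,e)}+1\big]ds\le\mathrm{Ent}.$$
Take for $\theta$ truncations of $\log r_e(s)$. The integrand is then nonnegative and increases to $\ell(r_e(s))$. Hence $\int_0^TI\,ds\le\mathrm{Ent}$.

By (5), $\mathbb E[Z_\tau^{-1}\mu_\tau(H_\tau)]\le C\sum_{x\in U}\mathsf M(p(x))$. By Jensen's inequality for the probability measure $Z_\tau^{-1}\mathbb P/\Phi$,
$$\mathbb E\big[Z_\tau^{-1}\log Z_\tau^{-1}\big]\le\Phi\log\big(\mathbb EZ_\tau^{-2}/\Phi\big).$$
This proves (7). In particular, $\mathsf M(I)<\infty$.

We also record a consequence of Young's inequality $t(r-1)\le\ell(r)+e^t-1-t$. Taking $t=y/\varepsilon$ gives
$$yR\le\varepsilon I+\varepsilon e^{1/\varepsilon}y^2\qquad\text{for }0\le y\le1,\ \varepsilon>0.\tag{8}$$

**Step 2: Inserting time.** Between the jumps of $Y$, the forward solution satisfies
$$df_s(x)=\big[Af_s(x)+h\delta_0(x)f_s(x)\big]ds+\sqrt{v(x)}\,f_s(x)\,dB_x(s).$$
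At rate $q(e)$, it is replaced by $f_s(\cdot-e)$. Let $(g_u)_{u\ge0}$ be an independent process with the same dynamics, started from $g_0\equiv1$. Since $q$ is symmetric, reversing $X$, $Y$ and the increments of $B$ shows that $g_{s,s+u}$ has the law of $g_u$. Thus
$$\mathsf M(F)=\int_0^\infty\!\!\int_0^\infty\alpha e^{-\alpha(s+u)}\,\mathbb E\Big[\frac{F(f_s,g_u)}{\langle f_s,g_u\rangle}\Big]ds\,du.$$

Let $\mathcal G$ be the generator of $f$, with $g$ frozen. Under this evolution:

- between jumps, $D$ has drift $D\big[\sum_eq(e)(r_e-1)+hp(0)\big]\le D\,[R+hp(0)]$;
- its quadratic variation grows at rate at most $|v|D^2$;
- at rate $q(e)$, it jumps to $r_eD$.

We will apply Itô's formula to two functions of the form $\Theta=\chi/D$ with $0\le\chi\le1$. In both cases the Brownian integrands are bounded by $C/D$, and the jumps by $1/D+1/(r_eD)$. By the moment bounds of Section 2, the drift is integrable, the stochastic integrals are martingales, and $\mathbb E\Theta$ is bounded in time. Apply the formula to $e^{-\alpha s}\Theta$, drop the nonnegative initial term, and integrate over $u$. We get
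$$D\,\mathcal G\Theta\ge F\ \text{ and }\ \mathsf M(|F|)<\infty\quad\Longrightarrow\quad\mathsf M(F)\le\alpha\,\mathsf M(\chi).\tag{9}$$
The same holds with the roles of $f$ and $g$ exchanged. This exchange replaces $r_e$ by $r_{-e}$, so it leaves $R$ and $I$ unchanged.

**Step 3: The eigenfunction.** Put
$$\gamma=\sum_{y\in U}g(y),\qquad N=\gamma\,\langle f,\phi\rangle,\qquad w=\frac N{D+N},\qquad\Theta=\frac wD=\frac1D-\frac1{D+N}.$$
For $x\in U$ we have $p(x)\le\min(1,N/D)$, and hence
$$p(x)\le2w.\tag{10}$$
Define
$$\nu_e=\frac{\sum_{x\in U}f(x)\phi(x+e)}{\langle f,\phi\rangle}\in[0,\max\phi],\qquad \sigma=\frac{f(0)\phi(0)}{\langle f,\phi\rangle}\in[0,1],\qquad S=\sum_eq(e)(\nu_e-1).$$
Multiplying the equation of Lemma 1 by $f$ and summing over $U$ gives
$$2S+h\sigma\ge\lambda.\tag{11}$$
Between jumps, $N$ has drift at least $N(S+h\sigma)$. When $D$ jumps to $r_eD$, the new value of $N$ is at least $\nu_eN$. We bound the three parts of $D\,\mathcal G\Theta$ in turn.

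*First-order terms.* We have $N\partial_N\Theta=w(1-w)/D$ and $D\partial_D\Theta=-w(2-w)/D$. Using (10), these terms contribute at least
$$w(S+h\sigma)-Cw^2-2wR.$$

*Second-order terms.* The function $1/D$ is convex. Moreover, $f(x)\big(g(x)+\gamma\phi(x)\big)\le2N$ on $U$, which contains the support of $v$. The contribution is therefore at least
$$-4|v|\,\frac{DN^2}{(D+N)^3}\ge-4|v|w^2.$$

*Jumps.* The function $\Theta$ is increasing in $N$. For $r>0$ and $\nu\ge0$,
$$D\,\Theta(rD,\nu N)\ge\frac1{(r\vee1)^2}\,\frac{\nu w}{1+\nu w}\ge\nu w-\nu^2w^2-2\nu w(r-1)_+.$$
So the jumps contribute at least $wS-Cw^2-CwR$.

Adding the three bounds and using (11), we find
$$D\,\mathcal G\Theta\ge\lambda w-Cw^2-CwR.$$
Since $\alpha\le\lambda/2$, (8) and (9) give, for every $\varepsilon>0$,
$$\mathsf M(w)\le\varepsilon\,\mathsf M(I)+C_\varepsilon\,\mathsf M(w^2).\tag{12}$$

**Step 4: Moving the square to $z$.** For $x,y\in\mathbb Z^d$, let
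$$w_{x,y}=\frac{f(x)g(y)}{D+f(x)g(y)}.$$
Now take $N=f(x)g(y)$ and
$$\Theta=\frac{w_{x,y}^2}D=\frac{N^2}{D(D+N)^2}.$$
Then $0\le N\partial_N\Theta\le2\Theta$ and $-3\Theta\le D\partial_D\Theta\le0$. The quantities $N^2\partial_N^2\Theta$, $ND\,\partial_N\partial_D\Theta$ and $D^2\partial_D^2\Theta$ are bounded in absolute value by $C\Theta$. The drift of $N$ is at least $-N$, and its quadratic variation grows at rate at most $|v|N^2$.

Fix $e$ with $q(e)>0$, and $\rho>1$. After the jump $f\mapsto f(\cdot-e)$, the value of $\Theta$ is at least
$$\frac{w_{x-e,y}^2}{(r_e\vee1)^3D}\ge\frac{w_{x-e,y}^2-1_{\{r_e>\rho\}}}{\rho^3D}.$$
After any other jump it is nonnegative. Therefore
$$D\,\mathcal G\Theta\ge q(e)\rho^{-3}\big(w_{x-e,y}^2-1_{\{r_e>\rho\}}\big)-Cw_{x,y}^2-3w_{x,y}R.$$
Note that $q(e)1_{\{r_e>\rho\}}\le I/\ell(\rho)$. By (9),
$$\mathsf M(w_{x-e,y}^2)\le\frac{\mathsf M(I)}{q(e)\ell(\rho)}+\frac{\rho^3}{q(e)}\big[C\,\mathsf M(w_{x,y}^2)+3\,\mathsf M(w_{x,y}R)\big].$$
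Choose $\rho$ large, and then apply (8) with a sufficiently small parameter. For every $\varepsilon>0$, this gives
$$\mathsf M(w_{x-e,y}^2)\le\varepsilon\,\mathsf M(I)+C_{\varepsilon,e}\,\mathsf M(w_{x,y}^2).$$
Exchanging $f$ and $g$ gives the same bound for $w_{x,y-e}$.

By irreducibility, every $(x,y)\in U\times U$ is reached from $(z,z)$ by finitely many such moves. Also, $w_{z,z}\le p(z)$. Induction on the number of moves gives
$$\mathsf M(w_{x,y}^2)\le\varepsilon\,\mathsf M(I)+C_\varepsilon\,\mathsf M(p(z)^2),\qquad x,y\in U.\tag{13}$$

**Step 5: Conclusion.** The map $t\mapsto t/(1+t)$ is increasing and subadditive, so $w\le C\sum_{x,y\in U}w_{x,y}$. Combining (12) and (13), we get for every $\varepsilon>0$
$$\mathsf M(w)\le\varepsilon\,\mathsf M(I)+C_\varepsilon\,\mathsf M(p(z)^2).$$
On the other hand, (7) and (10) give
$$\mathsf M(I)\le C\,\mathsf M(w)+\Phi\log(C_0/\Phi).$$
Since $\mathsf M(w)<\infty$, a small enough $\varepsilon$ lets us absorb the term $\mathsf M(w)$ on the right. A last use of (10) proves the proposition. ∎

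### 3.2 Proof of Theorem 2

Let $c=1/C_*$, and let $\Phi(a)$ denote $\Phi$ at the parameters $(v+a\delta_z,h+ca)$, for $a\in[0,1]$. By (6) and Proposition 1,
$$\Phi'(a)=\mathsf M(p(z)^2)-c\,\mathsf M(p(0))\ge-\Phi(a)\log\frac{C_0}{\Phi(a)}.$$
Hence
$$\log\frac{C_0}{\Phi(a)}\le e^a\log\frac{C_0}{\Phi(0)}.$$
If $(v,h)$ is delocalized, Theorem 1(i) shows that $\Phi(0)$ is bounded away from $0$ as $\alpha\downarrow0$. The same is then true of $\Phi(a)$. So $\mathbb EZ_T^{-1}$ does not tend to $0$ at $(v+a\delta_z,h+ca)$, and this pair is delocalized. ∎

## 4 Proof of Theorem 3 and Corollary 1

**Proof of (i):** Pick $z\in\Lambda'\setminus\Lambda$ and $h_0\in(b_2,b_\Lambda)$. Let $c$ be given by Theorem 2 with $K=b_\Lambda$, and put $a=\min(1,h_0)$. There is $b\in[h_0,b_\Lambda]$ such that $(b1_\Lambda,b)$ is delocalized and $b':=b+ca>b_\Lambda$.

By Theorem 2, $(b1_\Lambda+a\delta_z,b')$ is delocalized. Since $b'1_{\Lambda'}\ge b1_\Lambda+a\delta_z$, Theorem 1(i) shows that $(b'1_{\Lambda'},b')$ is delocalized too. Thus $b_{\Lambda'}\ge b'>b_\Lambda$.

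**Proof of (ii):** If $b_\Lambda=b_2$, there is nothing to prove. Otherwise (i) and Theorem 1(ii) give $b_\Lambda<b_{\Lambda'}\le b_*$. The last assertion follows by taking $\Lambda=\emptyset$.

**Proof of Corollary 1:** For simple random walk in $d\ge3$, we have $b_*<\infty$ by [20] and $b_2<b_{**}$ by [5, 6]. So (i) and (ii) apply to every finite $\Lambda$. ∎

## 5 Proof of Theorem 4

We use three known facts about the discrete-time polymer.

- **(a)** If $m(\beta)=m_2$, then $\beta<\beta_c$ ([2, 5] and [14, Theorem B]).
- **(b)** If $\beta>\beta_c$, then $\lim_nn^{-1}\mathbb E\log W_n<0$ ([16]; see [14] for $\omega$ bounded above).
- **(c)** For every $\varepsilon>0$ there is $c>0$ such that $\mathbb P(|\log W_n-\mathbb E\log W_n|>\varepsilon n)\le2e^{-cn}$ for all $n$ ([18]).

Since $m(\beta_{**})=m_{**}$, fact (a) allows us to assume $m_{**}>m_2$. Considering the path $X=Y$ shows that $m_{**}\le2d$. Fix $m_0\in(m_2,m_{**})$, and $t_0\in(0,\frac12]$ with $m_0^2(1-t_0^2)\ge1$.

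For $m\in[m_0,4d]$, $t\in[0,t_0]$ and independent uniform signs $\epsilon_k$, put
$$V_k=m(1+t\epsilon_k)\in[\tfrac12,6d],\qquad Z_n(t,m)=\mathrm E\prod_{k=1}^nV_k^{\delta_0(X_k-Y_k)}.$$
In this section $q$ is uniform on the $2d$ unit vectors, and constants depend only on $d$ and $m_0$. The next lemma is also proved in the appendix.

**Lemma 2.** *Let $Q=q*q$. There are $\lambda>0$, a finite $Q$-connected set $U\ni0$ and a function $\phi$, with $\phi\ge1$ on $U$ and $\phi=0$ off $U$, such that*
$$\sum_yQ(y-x)\,m_0^{\delta_0(y)}\phi(y)=(1+\lambda)\phi(x),\qquad x\in U.$$

**Step 1: Insertion and entropy.** Define $f_s$, $g_{s,n}$, $\mu_n$, $D$ and $p=p(0)$ as before, with the weight at time $s$ included in $f_s$. Let $\tau$ be independent with $\mathbb P(\tau=n)=\alpha(1-\alpha)^n$ for $n\ge0$. We take $\alpha\le\frac12$ so small that $(1-\alpha)(1+\lambda)\ge1+\lambda/2$.

This time we use the unweighted average
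$$\mathsf M(F)=\mathbb E\sum_{s=0}^\tau F(f_s,g_{s,\tau})=\sum_{s,u\ge0}\alpha(1-\alpha)^{s+u}\,\mathbb EF(f_s,g_u),$$
where $g_u$ is a copy of $g_{0,u}$ independent of $f$.

A prime will denote the value after one time step has been inserted between $f$ and $g$. Let $e'$ be the new step of $Y$ and $V$ the new weight, both independent of $(f,g)$. Then
$$f'(x)=V^{\delta_0(x)}\sum_eq(e)f(x-e+e').$$
We let $\mathsf M$ include the expectation over $(e',V)$. Shifting the index $s$ gives
$$(1-\alpha)\,\mathsf M(F')\le\mathsf M(F)\qquad\text{for }F\ge0.\tag{14}$$

Let $I'$ be the entropy, relative to $q$, of the inserted step of $X$ under the Gibbs measure of the enlarged system. Entropy relative to a product measure dominates the sum of the marginal entropies. Also, $\mathbb E\log Z_n\ge0$ by Jensen's inequality, because $\mathbb E\log V_k\ge0$. Hence
$$(1-\alpha)\,\mathsf M(I')\le\log(6d)\,\mathsf M(p).$$

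The Gibbs probability that the inserted step of $X$ equals $e'$ is
$$\pi=\frac{D\,[1+(V-1)p]}{2d\,D'}.$$
Therefore $\eta:=(1-D/D')_+\le|1-2d\pi|+6dp$. By Pinsker's inequality, $|1-2d\pi|^2\le CI'$. Since $p^2\le p$, we conclude that
$$\mathsf M(\eta^2)\le C\,\mathsf M(p).\tag{15}$$

**Step 2: The overlap inequality.** We show that
$$\mathsf M(p)\le C_*\,\mathsf M(p^2).\tag{16}$$
Let $\delta\in(0,1)$, to be chosen below; none of the constants depends on $\delta$. Put
$$N=\delta^{-1}\langle f,\phi\rangle g(0),\qquad w=\frac N{D+N},\qquad \nu=\frac{\langle(f1_U)',\phi\rangle}{\langle f,\phi\rangle}.$$
Then $0\le\nu\le C$ and $N'\ge\nu N$. By Lemma 2, the mean of $\nu$ over $(e',V)$ is at least $1+\lambda$. Moreover,
$$w'\ge(1-\eta)\frac{\nu w}{1+\nu w}\ge\nu w-Cw^2-C\eta^2.$$
With (14) and (15), this gives
$$\mathsf M(w)\le C\,\mathsf M(w^2)+C\,\mathsf M(p).$$

Next let $w_x=f(x)g(0)/[\delta D+f(x)g(0)]$, so that $w\le C\sum_{x\in U}w_x$. Suppose that $y=x+e_1-e_2$, with unit vectors $e_1,e_2$. The event $\{e'=e_2\}$ has probability $1/(2d)$, and on it $f'(y)\ge f(x)/(4d)$. On this event, therefore,
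$$w'_y\ge\frac{(1-\eta)w_x}{4d},\qquad\text{and so}\qquad w_x\le4d\,w_y'+\eta.$$
By (14) and (15),
$$\mathsf M(w_x^2)\le C\,\mathsf M(w_y^2)+C\,\mathsf M(p).$$
Iterate this along a path from $x$ to $0$, and use $w_0\le p/\delta$. We obtain
$$\mathsf M(w)\le C_1\big[\delta^{-2}\mathsf M(p^2)+\mathsf M(p)\big]$$
for some constant $C_1\ge1$.

Finally, $p\le2\delta w$ when $p\le\delta$, and $p\le p^2/\delta$ otherwise. Thus
$$\mathsf M(p)\le2\delta\,\mathsf M(w)+\delta^{-1}\mathsf M(p^2).$$
The choice $\delta=1/(4C_1)$ proves (16), with $C_*\ge1$.

**Step 3: Interpolation.** Let $\Gamma(t,m)=\mathbb E\log Z_\tau(t,m)$. Write $p_k=\mu_\tau(X_k=Y_k)$, and let $\bar p_k$ be the same probability with $\epsilon_k$ replaced by $0$. Then $p_k\le2\bar p_k$, and reinstating $\epsilon_k$ multiplies $Z_\tau$ by $1+t\epsilon_k\bar p_k$. Averaging over $\epsilon_k$, and recalling that $p_0=1$, we find
$$m\,\partial_m\Gamma=\mathsf M(p)-1,\qquad \partial_t\Gamma=-t\,\mathbb E\sum_{k=1}^\tau\frac{\bar p_k^2}{1-t^2\bar p_k^2}\le-\frac t4\big(\mathsf M(p^2)-1\big).$$
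Let $c=1/(8C_*)$. By (16), the derivative of $t\mapsto\Gamma(t,me^{ct^2})$ is at most $t/4$.

For $m\in[m_0,m_{**})$, the quantity $n^{-1}\log Z_n(0,m)$ is bounded and tends to $0$ almost surely. Hence, for such $m$ and $t\le t_0$,
$$\Gamma(t,me^{ct^2})\le\Gamma(0,m)+1=o(1/\alpha),\qquad\alpha\downarrow0.\tag{17}$$

**Step 4: Conclusion.** Let $\hat\zeta$ have the size-biased law of $\zeta$. It is non-constant and has mean $m(\beta)$. By the size-biasing construction of [3], $\mathbb E[W_n\log W_n]$ is the mean of $\log W_n$ after the weights along $Y$ have been replaced by independent copies $\hat\zeta_k$. Averaging over the other weights gives
$$\mathbb E[W_n\log W_n]\le\mathbb E\log\mathrm E\prod_{k=1}^n\hat\zeta_k^{\,\delta_0(X_k-Y_k)}.$$

Fix $t\in(0,t_0]$ so small that $m_{**}e^{-ct^2}\ge m_0$ and that $\min_y\mathbb E|\hat\zeta-y|\ge t\,m(\beta)$ for all $\beta$ near $\beta_{**}$. For such $\beta$ and every real $y$,
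$$\mathbb E\big|m(\beta)(1+t\epsilon_1)-y\big|=\max\big(|m(\beta)-y|,\;t\,m(\beta)\big)\le\mathbb E|\hat\zeta-y|.$$
So $\hat\zeta$ dominates $m(\beta)(1+t\epsilon_1)$ in the convex order. The logarithm of the partition function is concave in each weight, and therefore
$$\mathbb E[W_n\log W_n]\le\mathbb E\log Z_n(t,m(\beta)).$$
Choose $\beta>\beta_{**}$ so close to $\beta_{**}$ that this holds and $m(\beta)e^{-ct^2}<m_{**}$. Then (17) gives
$$\mathbb E[W_\tau\log W_\tau]=o(1/\alpha).$$

Suppose that $\beta>\beta_c$. By (b), (c) and the Cauchy–Schwarz inequality, there is $c'>0$ with $\mathbb E\sqrt{W_n}\le e^{-c'n}$ for large $n$. Jensen's inequality under the size-biased measure gives
$$\mathbb E[W_n\log W_n]\ge-2\log\mathbb E\sqrt{W_n}.$$
The right-hand side is nonnegative for all $n$, and at least $2c'n$ for large $n$. This contradicts the previous estimate. Hence $\beta_c\ge\beta>\beta_{**}$. ∎

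## Appendix: Proof of Lemmas 1 and 2

**Proof of Lemma 1.** For $\theta>0$, the function $\psi_\theta=\int_0^\infty e^{-\theta t}P_{2t}\,dt$ is summable and solves $(2A-\theta)\psi_\theta=-\delta_0$. As $\theta$ runs from $0$ to $\infty$, the value $\psi_\theta(0)$ decreases continuously from $G/2=1/b_2$ to $0$. Since $h_0>b_2$, some $\theta>0$ satisfies $h_0\psi_\theta(0)=1$. It is a positive eigenvalue of the bounded self-adjoint operator $2A+h_0\delta_0$.

By density, the quadratic form of this operator is positive at some finitely supported function. Let $U$ be a finite $q$-connected set containing the support of that function and $\Lambda\cup\{0,z\}$. The restriction of the operator to $U$ has a positive top eigenvalue $\lambda$. By the Perron–Frobenius theorem, the corresponding eigenvector is strictly positive, and we normalize its minimum to $1$. ∎

**Proof of Lemma 2.** Let $T_0$ be the first return time of $X-Y$ to $0$. The variable $L_\infty$ is geometric, so $1/m_2$ is the probability that $T_0<\infty$. By monotone convergence, there are $\theta<1$ and a finite $Q$-connected set $U\ni0$ with
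$$m_0\,\mathbb E\,\mathrm E\big[\theta^{T_0};\ T_0<\infty,\ X-Y\text{ stays in }U\text{ until }T_0\big]>1.$$
Consider the nonnegative irreducible matrix $\mathcal K(x,y)=Q(y-x)m_0^{\delta_0(y)}$ on $U$. Decomposing paths at their returns to $0$ shows that $\sum_n\theta^n\mathcal K^n(0,0)=\infty$. So the Perron eigenvalue of $\mathcal K$ is at least $1/\theta>1$, and we take for $\phi$ its normalized positive eigenvector. ∎

## References

1. M. Aizenman, G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991).
2. Q. Berger, F. L. Toninelli, On the critical point of the random walk pinning model in dimension $d=3$. *Electron. J. Probab.* 15 (2010).
3. M. Birkner, A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* 9 (2004).
4. M. Birkner, A. Greven, F. den Hollander, Collision local time of transient random walks and intermediate phases in interacting stochastic systems. *Electron. J. Probab.* 16 (2011).
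5. M. Birkner, R. Sun, Annealed vs quenched critical points for a random walk pinning model. *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010).
6. M. Birkner, R. Sun, Disorder relevance for the random walk pinning model in dimension 3. *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011).
7. A. Camanes, P. Carmona, The critical temperature of a directed polymer in a random environment. *Markov Process. Related Fields* 15 (2009).
8. P. Carmona, Y. Hu, Strong disorder implies strong localization for directed polymers in a random environment. *ALEA* 2 (2006).
9. R. A. Carmona, S. A. Molchanov, *Parabolic Anderson Problem and Intermittency*. Mem. Amer. Math. Soc. 518 (1994).
10. F. Castell, O. Gün, G. Maillard, Parabolic Anderson model with a finite number of moving catalysts. arXiv:1010.4868.
11. J. Gärtner, M. Heydenreich, Annealed asymptotics for the parabolic Anderson model with a moving catalyst. *Stochastic Process. Appl.* 116 (2006).
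12. A. Greven, F. den Hollander, Phase transitions for the long-time behavior of interacting diffusions. *Ann. Probab.* 35 (2007).
13. J. Hong, J. Xiong, W. Xu, A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.
14. S. Junk, H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
15. S. Junk, H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.
16. S. Junk, H. Lacoin, Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.
17. J.-P. Kahane, Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* 9 (1985).
18. Q. Liu, F. Watbled, Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment. *Stochastic Process. Appl.* 119 (2009).
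19. F. Comets, *Directed Polymers in Random Environments*. Lecture Notes in Math. 2175, Springer (2017). (General background.)
20. T. Shiga, Ergodic theorems and exponential decay of sample paths for certain interacting diffusion systems. *Osaka J. Math.* 29 (1992).
21. F. L. Toninelli, A replica-coupling approach to disordered pinning models. *Comm. Math. Phys.* 280 (2008).
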